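# The Early Bird Wins: Timed Games with One-Sided Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reactive synthesis in dense time is undecidable for nondeterministic timed automata [14], even with a single clock [18], and for very weak fragments of metric temporal logic [7].

We study *one-sided* objectives, whose timing constraints all push in the same direction: either shortening the distances between events never hurts the system, or lengthening them never does. We prove a Büchi–Landweber theorem for these objectives. Timed games with one-sided objectives in monadic second-order logic are decidable, and whenever the system wins, it wins with a controller that is a timed automaton. The problem is 2EXPTIME-complete for one-sided nondeterministic timed automata and for one-sided metric temporal logic. No bound is imposed on the controller, the time horizon or the number of events per time unit, and the objectives need not be determinizable. We also show that decidability is lost for the conjunction of two objectives of opposite directions.

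## 1 Introduction

**Timed games.** A *timed automaton* [1] is a finite automaton with real-valued clocks that its transitions can test and reset. In a *timed game* [21], the transitions are shared between a system and its environment. We follow the rules of de Alfaro et al. [12]. The faster of two competing moves is executed. The system must meet its objective if time diverges, and it must not be the one that stops time. When the objective is an ω-regular condition on the transitions taken, these games can be solved on the finite region abstraction [10, 12].

**Real-time synthesis.** A requirement such as "every request is granted within five time units" refers to distances that the clocks of the game need not measure. Such requirements are written in metric temporal logic (MTL) or as nondeterministic timed automata.

Without time, the theorem of Büchi and Landweber [8] says that the winner can be computed and that finite memory suffices. In dense time, synthesis is undecidable for nondeterministic timed automata [14], for MTL [6], and for its non-punctual fragment MITL [13]. Brihaye et al. [7] ask whether some meaningful restriction of the logic makes synthesis decidable. Every fragment they examine is undecidable, down to the one whose only modalities are "eventually after $c$" and "always after $c$". More recently, Lasota et al. [18] proved undecidability for one-clock automata in all the variants they consider.

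**One-sided objectives.** The specifications in these results may bound distances both from above and from below. Many natural specifications do not. Consider
$$\Box(\mathit{req}\to\Box_{<2}\neg\mathit{req})\ \to\ \Box(\mathit{req}\to\Diamond_{\le5}\,\mathit{grant}),$$
which says that if requests are sporadic, then deadlines are met. Bringing events closer together can only violate the assumption or help the guarantee. We call such an objective a *deadline objective*, and its complement a *separation objective*. Both kinds are *one-sided*. Only the objective is restricted: the game itself may use arbitrary guards, including equalities.

**Contributions.** We show that one-sidedness is a restriction of the kind asked for in [7], and that it works well beyond MTL. Our results, summarized in Theorem 15, are as follows.

- Timed games with one-sided objectives in monadic second-order logic (MSO) with distance constraints are decidable.
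- They are 2EXPTIME-complete for one-sided MTL. The same holds for one-sided nondeterministic timed automata, whether these describe the desired or the undesired behaviors.
- If the system wins, it has a computable timed-automaton controller. The number of clocks of this controller depends on the objective only through its largest constant.

Two further results delimit the class. Some one-sided objectives have no deterministic, or even history-deterministic, timed automaton (Proposition 2). The conjunction of a deadline objective and a separation objective is undecidable (Theorem 11).

Our algorithms rest on a reduction to a finite game (Theorem 10). Once a player has chosen the region in which to move, one end of that region is best with respect to *all past events at once*. If both players move at their preferred ends, then the rounded time elapsed since any given event can be computed by a finite automaton that reads the regions. The objective thus becomes ω-regular. To build a controller, we group past events by the state of this automaton and keep one clock per group.

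**Comparison.** The published decidability results that we know of fall into two families.

The first needs a specification that can be tracked deterministically. It comprises deterministic timed automata [14], history-deterministic timed automata [5], and LTL with past real-time formulas [13]. Deterministic specifications can be combined with ours (Section 3.2), and Proposition 2 shows that ours go beyond this family.

The second bounds something in advance: the controller's clocks and precision [6, 7, 14], its clocks alone [11], the variability of behaviors [20], or the time horizon [15]. We need none of these bounds.

For MTL with upper and lower bounds, Bulychev et al. [9] give a procedure based on approximation. For one-sided formulas ours is exact, and its complexity is that of untimed LTL synthesis.

**Outline.** Section 2 fixes the model. Section 3 defines one-sided objectives, separates them from deterministic ones, and studies how the age of an event evolves. Section 4 gives the reduction. Section 5 treats conjunctions of opposite objectives, and Section 6 derives the complexity results.

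**Related work.** Monotonicity in time bounds is a familiar tool, for instance in parametric temporal logic [3] and in the satisfiability procedure for unilateral TPTL [17]. Playing near the boundary of a region is known from reachability-time games [16], where it optimizes a single accumulated duration. Here one choice must be optimal for unboundedly many distances. Monitoring only the oldest of several pending obligations with a single clock is a technique of Alur, Feder and Henzinger [2]. Main, Randour and Sproston [19] use it for window objectives in timed games. We apply it within each group of past events in Lemma 9, and in its usual form in Lemma 13.

## 2 Preliminaries

**Timed words.** A *timed word* is a sequence $w=(a_1,t_1)(a_2,t_2)\cdots$ of letters from a finite alphabet with real timestamps $0=t_0\le t_1\le t_2\le\cdots$. Position $0$ marks the start and carries no letter. The word is *divergent* if $t_n\to\infty$.

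**Timed automata.** A timed automaton has finite sets of locations, clocks $C$ and edges $E$, and an initial location. Each edge has a source, a target, a set of clocks to reset, and a *guard*. A guard is a conjunction of constraints $x\sim c$, with ${\sim}\in\{<,\le,\ge,>\}$ and $c\in\mathbb N$ written in binary.

A *state* $(\ell,\nu)$ consists of a location and a valuation $\nu\colon C\to\mathbb R_{\ge0}$. A *move* $(d,e)$ is *enabled* in this state if $d\geq 0$, the edge $e$ leaves $\ell$, and $\nu+d$ satisfies its guard. The move leads to the target of $e$, with the valuation obtained from $\nu+d$ by applying the resets of $e$.

A *run* is a sequence of enabled moves $(d_1,e_1)(d_2,e_2)\cdots$ from the initial location with all clocks at $0$. We write $\nu_n$ for the valuation after $n$ moves and $t_n=d_1+\dots+d_n$. The *word* of the run is $(e_1,t_1)(e_2,t_2)\cdots$.

A *timed Büchi automaton* (TBA) also has a letter on each edge and a set of accepting locations. It may be nondeterministic.

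**Regions.** Fix an integer $K\ge1$. The *rounding* of $v\ge0$ is
$$\langle v\rangle=\begin{cases}v&\text{if }v\in\{0,\dots,K\},\\ \lfloor v\rfloor+\tfrac12&\text{if }v<K\text{ and }v\notin\mathbb N,\\ K+\tfrac12&\text{if }v>K.\end{cases}$$
Two valuations lie in the same *region* if they give each clock the same rounded value and order in the same way the fractional parts of the clocks that are at most $K$. We write $[\nu]$ for the region of $\nu$. There are at most $m!\,2^m(2K+2)^m$ regions over $m$ clocks. We use three standard facts [1].

- **(R1)** The region of $\nu$ determines which guards with constants at most $K$ hold. It also determines the region obtained by any reset, and the region of any restriction of $\nu$ to fewer clocks.
- **(R2)** As $d$ grows from $0$, the region $[\nu+d]$ passes through a finite sequence of regions, staying in each for an interval of delays. This sequence depends only on $[\nu]$. Its members, in this order, are the *time successors* of $[\nu]$.
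- **(R3)** We have $[\nu+d]=[\nu+d']$ if and only if every clock has the same rounded value in $\nu+d$ and $\nu+d'$.

For a time successor $R'$ of $[\nu]$, we write $J(\nu,R')$ for the nonempty interval $\{d\ge0\mid\nu+d\in R'\}$.

**Timed games.** A *timed game* $\mathcal G$ is a timed automaton whose edges are partitioned into $E_1$ and $E_2$. These belong to the system $\mathcal P_1$ and the environment $\mathcal P_2$. We assume that some move is enabled in every reachable state.

In each round, $\mathcal P_1$ *proposes* an enabled move $(\hat d,\hat e)$ with $\hat e\in E_1$, or *passes* if there is none. Then $\mathcal P_2$ *replies* with the move to be executed. The reply is either the proposal itself or an enabled move $(d,e)$ with $e\in E_2$ and $d\le\hat d$. After a pass, any enabled move is a valid reply. Waiting is modeled by self-loops, and location invariants by guards.

**Strategies.** A *strategy* of $\mathcal P_1$ maps each finite run to a proposal or a pass. Its *outcomes* are the infinite runs in which each move is a valid reply to the strategy.

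A *controller* has finitely many modes and a finite set $Y$ of additional clocks. From its mode, the current location and the current region over $C\cup Y$, it either passes or selects an edge and a time successor. It allows every proposal of that edge whose delay leads into that time successor. After each round it changes mode and resets some clocks of $Y$. This update depends only on its mode, the executed edge, and the regions before and after the executed delay. A controller is thus a deterministic timed automaton with outputs whose guards are regions.

**Objectives and winning conditions.** An *objective* $\Psi$ is a set of divergent timed words over $E$. An infinite run is *winning* in two cases:

- its word is divergent and belongs to $\Psi$;
- its word is not divergent, and it uses edges of $E_1$ only finitely often.

A strategy is winning if all its outcomes are. A controller is winning if every strategy that makes only allowed proposals is winning.

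We assume that some edges are marked as *ticks*, and that a run is divergent exactly when it takes infinitely many ticks. To ensure this, add a clock $z$ and split each edge in two. One copy requires $z<1$. The other requires $z\ge1$, resets $z$, and is a tick. The objective reads both copies as the original edge. From now on, $C$ includes $z$.

**Decision problem.** The *realizability problem* asks, given $\mathcal G$ and a description of $\Psi$, whether $\mathcal P_1$ has a winning strategy. We take $K\geq 1$ at least as large as every constant in the game and in the description.

## 3 One-sided objectives

We first define one-sided objectives and give syntactic ways of writing them. We then show that they cannot be tracked deterministically. Finally, we establish the properties of regions on which the reduction relies.

### 3.1 Definitions

For timed words $w,w'$ with timestamps $t_n,t'_n$, we write $w\preceq w'$ if they have the same sequence of letters and
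$$\langle t_j-t_i\rangle\le\langle t'_j-t'_i\rangle\qquad\text{for all }0\le i\le j.$$
In other words, $w$ meets every integer deadline up to $K$ that $w'$ meets.

**Definition 1.** An objective $\Psi$ is a *deadline objective* if, for all divergent words $w\preceq w'$, $w'\in\Psi$ implies $w\in\Psi$. It is a *separation objective* if, for all such words, $w\in\Psi$ implies $w'\in\Psi$. It is *one-sided* if it is of either kind.

Each kind is preserved by unions, intersections and increasing $K$. Complementation within the divergent words exchanges the two kinds.

**Second-order logic.** Our MSO sentences quantify over positions and sets of positions. They use the order on positions, a predicate for each letter, and *distance atoms* $|t_i-t_j|<c$ and $|t_i-t_j|\le c$. By induction on formulas, a sentence defines a deadline objective if every distance atom is under an even number of negations. It defines a separation objective if every distance atom is under an odd number.

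**Automata.** A TBA whose guards use only $<$ and $\le$ defines a deadline objective. Indeed, each tested clock value is a distance $t_j-t_i$, so an accepting sequence of edges for $w'$ is also one for any $w\preceq w'$. Likewise, a TBA whose guards use only $>$ and $\ge$ defines a separation objective.

**Temporal logic.** We write MTL formulas in negation normal form and evaluate them at position $1$. They are built from letters, negated letters, $\top$, $\bot$, $\wedge$, $\vee$ and two modalities. At position $i$:

- $\varphi_1\,\mathsf U_I\,\varphi_2$ holds if some $j>i$ with $t_j-t_i\in I$ satisfies $\varphi_2$, and all positions strictly between $i$ and $j$ satisfy $\varphi_1$;
- $\varphi_1\,\mathsf R_I\,\varphi_2$ holds if, for every $j>i$ with $t_j-t_i\in I$, either $j$ satisfies $\varphi_2$ or some position strictly between $i$ and $j$ satisfies $\varphi_1$.

Intervals have endpoints in $\mathbb N\cup\{\infty\}$. The size of a formula counts its distinct subformulas and the bits of its constants.

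In a *deadline formula*, every interval on $\mathsf U$ contains $0$ and every interval on $\mathsf R$ is unbounded. Such formulas define deadline objectives. They may nest the LTL operators, "eventually within $c$" and "always after $c$" freely. *Separation formulas* are their negations. Of the two metric modalities in the undecidable fragment of [7], deadline formulas contain "always after $c$" and separation formulas contain "eventually after $c$".

### 3.2 Comparison with deterministic objectives

Let $\Theta$ be recognized by a complete deterministic timed parity automaton with arbitrary guards. Taking its product with the game does not restrict the players, and it turns $\Theta$ into a condition on the sequence of edges. Hence, if $\Psi$ is one-sided, then $\Theta\cap\Psi$ and $\Theta\cup\Psi$ are one-sided in the product. Our results therefore cover these combinations.

In the other direction, one-sided objectives cannot in general be absorbed into the game. An automaton is *history-deterministic* if its edges can be chosen from the prefix read so far, in such a way that every word of its language receives an accepting run.

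**Proposition 2.** *Some TBA with two clocks, whose only nontrivial guards are $x\le1$ and $y\le1$, is not equivalent to any history-deterministic timed automaton, even one with rational constants and a parity condition.*

*Proof.* Consider divergent words whose letters form a word in $(a^+b^+)^+c^\omega$. Call each maximal factor in $a^+b^+$ a block. A *chain* from a block picks one position in that block and in each later block, with consecutive positions at distance at most $1$.

Let $L$ consist of the words in which some block other than the last has two chains: one of $a$'s that starts at its first $a$, and one of $b$'s that starts at its last $b$. A TBA of the stated form recognizes $L$ by guessing the two chains.

Suppose that a history-deterministic automaton with $m$ clocks recognizes $L$. Let $n=m+1$, and choose
$$0<\alpha_n<\dots<\alpha_1<\tfrac12<\beta_1<\dots<\beta_n<1$$
so that these numbers and $1$ are linearly independent over $\mathbb Q$. Let $u$ consist of blocks $1,\dots,n$. Block $j$ has an $a$ at times $j+\alpha_j,\dots,j+\alpha_1$ and a $b$ at times $j+\beta_1,\dots,j+\beta_j$.

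Let $s$ be the state that the automaton's choices reach on $u$. Since $n>m$, there is an $i$ such that no clock was last reset at a time with fractional part $\alpha_i$. Obtain $u'$ from $u$ by moving all events with this fractional part earlier by $\varepsilon>0$. Every tested clock value that changes was irrational. So for small $\varepsilon$, the same edges can be taken on $u'$, and they lead to the same state $s$.

Let
$$v=(a,n+1+\alpha_i)(b,n+1+\beta_i)(c,n+2)(c,n+3)\cdots.$$
Block $i$ witnesses $uv\in L$. Hence $v$ is accepted from $s$, and so $u'v\in L$.

Let block $j\le n$ witness this. Fractional parts do not increase along a chain. The chain of $b$'s therefore gives $\beta_j\ge\beta_i$, that is, $j\ge i$. But then the first $a$ of block $j$ in $u'$ has fractional part below $\alpha_i$, and no chain from it reaches the last $a$. This is a contradiction. ∎

### 3.3 Properties of ages

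After $n$ moves, position $i\le n$ has *age* $t_n-t_i$. Proposition 2 shows that we cannot hope to store all the relevant ages together. We instead compare each age, separately, with the clocks of the game.

For a valuation $\nu$ over $C$, define the set of *breakpoints*
$$B(\nu)=\{0,\dots,K\}\cup\{h+\mathrm{frac}(\nu(x))\mid h\in\{0,\dots,K-1\},\ x\in C,\ \nu(x)\le K\}.$$
The *rank* of $v\ge0$ is
$$\mathrm{rk}(\nu,v)=\bigl|\{b\in B(\nu)\mid b<v\}\bigr|+\bigl|\{b\in B(\nu)\mid b\le v\}\bigr|.$$
The rank is nondecreasing in $v$, equals $1$ at $v=0$, and takes every value from $1$ to $2|B(\nu)|$. In particular, it is at most
$$N=2K(|C|+1)+2.$$
We write $(\nu,v)$ for the valuation that extends $\nu$ with one more clock of value $v$.

**Lemma 3.**

1. *The region of $(\nu,v)$ and the pair $([\nu],\mathrm{rk}(\nu,v))$ determine each other. For fixed $[\nu]$, the rounding $\langle v\rangle$ is a nondecreasing function of the rank.*
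2. *For each time successor $R'$ of $[\nu]$, the map $d\mapsto\mathrm{rk}(\nu+d,v+d)$ is nondecreasing on $J(\nu,R')$.*

*Proof.* The region of $\nu$ determines the order, including equalities, between the expressions that list $B(\nu)$. Given $[\nu]$, knowing the rank thus amounts to knowing how $v$ compares with each expression. This amounts to knowing $\langle v\rangle$ and, if $v\le K$, how its fractional part compares with those of the clocks that are at most $K$. That is exactly what the region of $(\nu,v)$ adds to $[\nu]$. The claim on $\langle v\rangle$ holds because $0,\dots,K$ are breakpoints.

For the second item, suppose that $J(\nu,R')$ has more than one element. Throughout this interval, the same clocks are at most $K$, and none of them has an integer value. So each breakpoint either is constant or grows at rate $1$, and distinct breakpoints stay distinct. Since $v+d$ grows at rate $1$, its difference with each breakpoint is nondecreasing. ∎

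Fix $\nu$ and $R'$, and let $J=J(\nu,R')$. A delay $d\in J$ is *early for $v$* if $\langle v+d'\rangle=\langle v+d\rangle$ for all $d'\in J$ with $d'\le d$. It is *late for $v$* if the same equality holds for all $d'\in J$ with $d'\ge d$. The next lemma says that one delay can be extreme for any finite number of ages.

**Lemma 4.** *Let $\mu$ extend $\nu$ with finitely many further clocks. The delays that are early for the values of all these clocks form a nonempty initial segment of $J$. They are exactly the delays that lead $\mu$ into its first time successor whose restriction to $C$ is $R'$. The same holds with "late", "final segment" and "last".*

*Proof.* The clocks of $C$ have constant rounded values on $J$. By (R3), a delay $d\in J$ is therefore early for all further clocks if and only if $[\mu+d']=[\mu+d]$ for all $d'\le d$ in $J$. By (R2), the interval $J$ splits into finitely many subintervals on which $[\mu+d]$ is constant. The condition selects the first of them. The late case is symmetric. ∎

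A *symbol* is a tuple $\xi=(R,R',e,f)$. Here $R$ is a region over $C$, $R'$ is a time successor of $R$ that satisfies the guard of $e$, and $f\in\{\mathsf{early},\mathsf{late}\}$ is a *flag*.

A symbol acts on ranks as follows. Given a rank $k$ over $R$, take the region with one extra clock that corresponds to $(R,k)$. Move to its first time successor that restricts to $R'$ if $f=\mathsf{early}$, and to the last one if $f=\mathsf{late}$. Then apply the resets of $e$. We denote the resulting rank by $\mathrm{up}_\xi(k)$.

**Lemma 5.** *Each map $\mathrm{up}_\xi$ is nondecreasing. Moreover, let a move $(d,e)$ lead from $\nu\in R$ to $\nu'$, with $\nu+d\in R'$. For $v\geq 0$ and $k=\mathrm{rk}(\nu,v)$,*
$$\mathrm{up}_{(R,R',e,\mathsf{early})}(k)\ \le\ \mathrm{rk}(\nu',v+d)\ \le\ \mathrm{up}_{(R,R',e,\mathsf{late})}(k).$$
*The left inequality is an equality if $d$ is early for $v$, and the right one if $d$ is late for $v$.*

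*Proof.* By (R1) and Lemma 3(1), the resets of $e$ induce a map $\mathrm{res}$ from ranks over $R'$ to ranks over $[\nu']$. Fixing a valuation in $R'$ and varying $v$ shows that $\mathrm{res}$ is nondecreasing.

By Lemma 3(2), the two outer terms are
$$\mathrm{res}\Bigl(\min_{d'\in J}\mathrm{rk}(\nu+d',v+d')\Bigr)\quad\text{and}\quad\mathrm{res}\Bigl(\max_{d'\in J}\mathrm{rk}(\nu+d',v+d')\Bigr).$$
The middle term is $\mathrm{res}(\mathrm{rk}(\nu+d,v+d))$, so the inequalities follow. By Lemma 4, early delays attain the minimum and late delays attain the maximum.

Finally, for fixed $\nu$, both displayed expressions are nondecreasing in $v$. Since any ranks $k\le k'$ are attained by some $v\le v'$, the map $\mathrm{up}_\xi$ is nondecreasing. ∎

## 4 Reduction

Throughout this section, we fix a timed game $\mathcal G$ and a one-sided objective $\Psi$. We first define a finite game whose rounds emit symbols. We then compare the runs of $\mathcal G$ that match a given sequence of symbols, and finally translate strategies in both directions. No regularity of $\Psi$ is needed here.

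### 4.1 Encoding the game in a finite graph

The finite game is the usual region game, except that each round also records which end of the chosen region is used.

With a deadline objective, $\mathcal P_1$ wants to be early and $\mathcal P_2$ wants to be late. However, $\mathcal P_2$ cannot be later than the proposal. A move in the proposed region is therefore early, whoever makes it. With a separation objective, $\mathcal P_1$ wants to be late, and $\mathcal P_2$ can always be early when using its own edges.

**Definition 6.** The vertices of the *abstract game* $\overline{\mathcal G}$ are the pairs $(\ell,[\nu])$ for reachable states $(\ell,\nu)$. A round from $(\ell,R)$ proceeds as follows.

- $\mathcal P_1$ proposes a pair $(\hat R,\hat e)$, where $\hat e\in E_1$ leaves $\ell$ and $\hat R$ is a time successor of $R$ that satisfies its guard. If there is no such pair, $\mathcal P_1$ passes.
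- $\mathcal P_2$ replies with a pair $(R',e)$. This is either the proposal, or a pair of the same form with $e\in E_2$ and $R'$ no later than $\hat R$. After a pass, the last condition is dropped.
- The round emits the symbol $(R,R',e,f)$. For a deadline objective, $f=\mathsf{early}$ exactly when a proposal was made and $R'=\hat R$. For a separation objective, $f=\mathsf{late}$ exactly when $e\in E_1$.

The next vertex consists of the target of $e$ and the region obtained from $R'$ by the resets of $e$. A *trace* is the sequence of symbols emitted by an infinite play from the initial vertex.

By (R1) and (R2), $\mathcal P_1$ passes in a state of $\mathcal G$ exactly when it passes in the corresponding vertex.

### 4.2 Comparing runs

Let $\xi_1\xi_2\cdots$ be a trace, with $\xi_n=(R_{n-1},R'_n,e_n,f_n)$. A run *follows* the trace if, for each $n$, its $n$th edge is $e_n$ and $\nu_{n-1}+d_n\in R'_n$.

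Such a run is *canonical* if, for each $n$, the delay $d_n$ is early or late, as $f_n$ prescribes, for all the ages $t_{n-1}-t_i$ with $i\le n-1$. By (R2) and Lemma 4, every trace has a canonical run.

For $i\le n$, the *actual rank* of position $i$ in a run $r$ is
$$\rho_r(i,n)=\mathrm{rk}(\nu_n,t_n-t_i).$$
The *canonical rank* depends only on the trace:
$$\kappa(i,i)=1,\qquad\kappa(i,n+1)=\mathrm{up}_{\xi_{n+1}}(\kappa(i,n)).$$
We always have $\rho_r(i,i)=\kappa(i,i)$. By Lemma 5, every canonical run $r$ satisfies $\rho_r=\kappa$.

**Lemma 7.** *Let $r$ and $r'$ follow the same trace, and suppose that $\rho_r\le\rho_{r'}$ pointwise. For a deadline objective, if $r'$ is winning then so is $r$. For a separation objective, if $r$ is winning then so is $r'$.*

*Proof.* The two runs take the same edges. Hence they agree on divergence, which the ticks determine, and on whether $E_1$ is used finitely often. This settles the case where they do not diverge.

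The runs are in the same region after each move. By Lemma 3(1), the word of $r$ is therefore $\preceq$ the word of $r'$. If they diverge, Definition 1 applies. ∎

In particular, the canonical runs of a trace are either all winning or all losing. We call the trace *winning* in the first case. This is the winning condition of $\mathcal P_1$ in $\overline{\mathcal G}$.

### 4.3 Translating strategies

We start from the timed game. A winning strategy there wins in particular against an environment that always uses its preferred end of a region. The resulting runs are no better for $\mathcal P_1$ than canonical ones.

**Lemma 8.** *If $\mathcal P_1$ wins $\mathcal G$, then $\mathcal P_1$ wins $\overline{\mathcal G}$.*

*Proof.* Let $\sigma$ be winning in $\mathcal G$. While playing in $\overline{\mathcal G}$, we maintain a run $r$ that is consistent with $\sigma$ and follows the symbols emitted so far. Let $\nu$ be its current valuation.

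If $\sigma$ passes, we pass. If $\sigma$ proposes $(\hat d,\hat e)$, we propose $(\hat R,\hat e)$ with $\hat R=[\nu+\hat d]$. Suppose that the round emits $\xi=(R,R',e,f)$. We extend $r$ by a move $(d,e)$ with $d\in J(\nu,R')$, chosen as follows.

*Deadline objective.* If $f=\mathsf{early}$, then $R'=\hat R$, and we take $d=\hat d$. If $f=\mathsf{late}$, then $e\in E_2$, and either we passed or $R'$ strictly precedes $\hat R$. We take $d$ late for all current ages, using Lemma 4. In both cases, $(d,e)$ is a valid reply to $\sigma$.

Lemma 5 gives $\rho_r(i,n+1)\ge\mathrm{up}_\xi(\rho_r(i,n))$ for all $i\le n$, where $n$ is the number of moves before this round. Since $\mathrm{up}_\xi$ is nondecreasing, induction yields $\rho_r\ge\kappa$.

*Separation objective.* If $f=\mathsf{late}$, the reply is the proposal, and we take $d=\hat d$. If $f=\mathsf{early}$, then $e\in E_2$. We take $d$ early for all current ages, and at most $\hat d$ if there was a proposal. This is possible because the early delays form a nonempty initial segment of $J(\nu,R')$, and $R'$ is no later than $\hat R$. Again $(d,e)$ is a valid reply.

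Lemma 5 now gives $\rho_r(i,n+1)\le\mathrm{up}_\xi(\rho_r(i,n))$, and induction yields $\rho_r\le\kappa$.

In both cases, the infinite run $r$ is an outcome of $\sigma$ and is therefore winning. By Lemma 7, the canonical runs of the trace are winning. ∎

For the converse, $\mathcal P_1$ could choose a delay that is extreme for every past position, but this would take unboundedly many clocks. Fewer suffice. Two positions with the same canonical rank keep the same canonical rank forever, and the older one always has an actual rank at least as large. It is thus enough to watch one position per canonical rank.

**Lemma 9.** *If $\mathcal P_1$ wins $\overline{\mathcal G}$, then $\mathcal P_1$ wins $\mathcal G$. From a finite-memory winning strategy in $\overline{\mathcal G}$, one can construct a winning controller with at most $N$ additional clocks.*

*Proof.* Let $\bar\sigma$ be winning in $\overline{\mathcal G}$. While playing a run $r$ of $\mathcal G$, we maintain a play of $\overline{\mathcal G}$ that is consistent with $\bar\sigma$ and whose symbols $r$ follows.

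Suppose that $n$ moves have been made. For each value $k$ of $\kappa(\cdot,n)$, consider the positions $i\le n$ with $\kappa(i,n)=k$. Their *leader* is the oldest of them for a deadline objective, and the youngest for a separation objective.

If $\bar\sigma$ passes, we pass. If it proposes $(\hat R,\hat e)$, we propose $(\hat d,\hat e)$ for any $\hat d\in J(\nu_n,\hat R)$ that is early for the ages of all leaders in the deadline case, and late for them in the separation case. Lemma 4 provides such a delay. The executed move $(d,e)$ gives a valid abstract reply $([\nu_n+d],e)$. Let $\xi$ be the emitted symbol.

*Deadline objective.* We prove $\rho_r\le\kappa$ by induction on $n$. Let $i\le n$, and let $j$ be the leader of $\kappa(i,n)$.

If the flag is $\mathsf{early}$, then $d\in J(\nu_n,\hat R)$ and $d\le\hat d$, so $d$ is early for the age of $j$. For either flag, Lemma 5 thus gives $\rho_r(j,n+1)\le\mathrm{up}_\xi(\rho_r(j,n))$. Since $j$ is at least as old as $i$,
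$$\rho_r(i,n+1)\le\rho_r(j,n+1)\le\mathrm{up}_\xi(\rho_r(j,n))\le\mathrm{up}_\xi(\kappa(j,n))=\kappa(i,n+1).$$

*Separation objective.* If the flag is $\mathsf{late}$, then $d=\hat d$, so $d$ is late for the age of every leader. For either flag, Lemma 5 gives $\rho_r(j,n+1)\ge\mathrm{up}_\xi(\rho_r(j,n))$ for each leader $j$. A leader is now the youngest position of its rank. All the inequalities in the display are therefore reversed, and $\rho_r\ge\kappa$.

In both cases the trace is winning, so $r$ is winning by Lemma 7.

*The controller.* There are at most $N$ leaders at any time, and we give each one a clock that measures its age. The mode stores the memory of $\bar\sigma$ and the chronological list of leaders, each with its canonical rank and the name of its clock. Initially, position $0$ is the only leader.

Positions with equal canonical rank are never separated. Hence each leader after move $n+1$ is either a previous leader or position $n+1$. The new list can therefore be computed from the old list and $\xi$. If position $n+1$ becomes a leader, then at most $N-1$ old leaders remain, and a free clock is reset for it.

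When $\bar\sigma$ proposes $(\hat R,\hat e)$, the controller selects $\hat e$ and a time successor over $C\cup Y$ that restricts to $\hat R$. It takes the first such successor in the deadline case and the last in the separation case. By Lemma 4, every delay that it allows is of the required kind. ∎

The two lemmas establish the reduction.

**Theorem 10.** *For every one-sided objective, $\mathcal P_1$ wins $\mathcal G$ if and only if $\mathcal P_1$ wins $\overline{\mathcal G}$.*

## 5 Conjunctions of opposite objectives

Conjunctions of objectives of the same kind are one-sided, so Theorem 10 applies to them. We now show that a single conjunction of opposite kinds is undecidable, even though the two conjuncts share no variable.

The proof uses nested pairs of events, as in Proposition 2. One conjunct provides chains whose steps are at most $1$, and the other provides chains whose steps are at least $1$. The nesting forces both to start from the same pair, and then every step is exactly $1$.

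**Theorem 11.** *Realizability is undecidable for objectives $\varphi_\le\wedge\varphi_\ge$, where $\varphi_\le$ and $\varphi_\ge$ are MSO sentences whose distance atoms occur only positively and only negatively, respectively.*

*Proof.* We reduce from the origin-constrained tiling problem, which is undecidable [4]. Its input is a finite set $T$ of tiles, a tile $o\in T$ and relations $H,V\subseteq T^2$. It asks for a map $g\colon\mathbb N^2\to T$ with $g(0,0)=o$ such that, for all $i,j$,
$$(g(i,j),g(i+1,j))\in H\quad\text{and}\quad(g(i,j),g(i,j+1))\in V.$$

*The game.* At any time, $\mathcal P_1$ may emit a tile or one of two letters $b,b'$. Each emitted tile carries a bit that says whether it is *final*. At most once in a run, immediately after a tile, $\mathcal P_2$ may *challenge* that tile. This is implemented by an edge with guard $x=0$, where $x$ is reset by all edges of $\mathcal P_1$. Since $\mathcal P_1$ moves infinitely often, all winning runs are divergent.

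*The objective.* Both sentences require that the word, ignoring the challenge, begins with $o$ and consists of blocks numbered $0,1,2,\dots$. A block is a nonempty sequence of tiles, of which exactly the last is final, followed by a nonempty sequence over $\{b,b'\}$.

Let $\mathrm{fst}_n$ and $\mathrm{lst}_n$ be the first and last positions of block $n$. The *phase* of a position $p$ in block $n$ is $\theta(p)=t_p-n$. The sentence $\varphi_\le$ requires consecutive positions $\mathrm{fst}_n$ to be less than $1$ apart. The sentence $\varphi_\ge$ requires consecutive positions $\mathrm{lst}_n$ to be more than $1$ apart. Together they say that

$$\theta(\mathrm{fst}_n)\text{ is strictly decreasing and }\theta(\mathrm{lst}_n)\text{ is strictly increasing in }n.\tag{1}$$

For ${\sim}\in\{\le,\ge\}$, a *$\sim$-chain* is a sequence of positions $p_0,\dots,p_h$, with $h\ge0$, in consecutive blocks, such that $t_{p_{k+1}}-t_{p_k}\sim1$ for all $k<h$. It is *tiled* if all its positions carry tiles and, for each $k<h$:

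- the position $p_{k+1}$ is not first in its block;
- the tiles at $p_k$ and $p_{k+1}$ form a pair in $V$;
- the tiles at $p_k$ and $p_{k+1}-1$ form a pair in $H$.

Finally, $\varphi_\sim$ requires the following if a position $q$ is challenged. The block of $q$ contains exactly one $b'$, at a position $q'$, and there is a block $i$ such that:

- (a) there is a tiled $\sim$-chain from $\mathrm{fst}_i$ to $q$;
- (b) there is a $\sim$-chain from $\mathrm{lst}_i$ to $q'$;
- (c) if $q$ is not first in its block, there is a $\sim$-chain from $\mathrm{fst}_{i+1}$ to $q-1$;
- (d) if $q$ is final, then $i=0$.

Each chain is expressed by an existential set quantifier. Its distance atoms have the required polarity.

*From a tiling to a strategy.* Choose $\frac12>\alpha_0>\alpha_1>\dots>0$ and $\frac12<\beta_0<\beta_1<\dots<1$. In block $n$, let $\mathcal P_1$ emit $g(i,n-i)$ at time $n+\alpha_i$ for $i=n,\dots,0$, and then $b$ at time $n+\beta_i$ for $i=0,\dots,n$. If the tile at time $n+\alpha_i$ is challenged, $\mathcal P_1$ emits $b'$ instead of $b$ at time $n+\beta_i$.

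Property (1) holds. The chains of constant phases $\alpha_i$, $\beta_i$ and $\alpha_{i+1}$ witness (a)–(d) for both sentences. So this strategy is winning.

*From a strategy to a tiling.* Fix a winning strategy, and let $w$ be the word of its outcome without a challenge. Take a tile position $q$ of $w$. Consider the outcome in which $q$ is challenged, which agrees with $w$ up to $q$. Let $i$ and $i'$ be its witnesses for $\varphi_\le$ and $\varphi_\ge$.

Phases do not increase along $\le$-chains and do not decrease along $\ge$-chains. So (a) and (b) give
$$\theta(\mathrm{fst}_{i'})\le\theta(q)\le\theta(\mathrm{fst}_i),\qquad\theta(\mathrm{lst}_{i'})\le\theta(q')\le\theta(\mathrm{lst}_i).$$
By (1), the first pair of inequalities implies $i\le i'$ and the second implies $i'\le i$. Thus $i=i'$, and we obtain three facts:

- every position on the tiled $\le$-chain from $\mathrm{fst}_i$ to $q$ has phase $\theta(\mathrm{fst}_i)$;
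- if $q$ is not first in its block, then $\theta(q-1)=\theta(\mathrm{fst}_{i+1})$, by (c);
- if $q$ is final, then $i=0$.

These facts concern only the prefix up to $q$, so they hold in $w$. Call $i$ the *index* of $q$. By (1), it is determined by $\theta(q)$.

In block $n$ of $w$, the first tile has index $n$, the index drops by one from each tile to the next, and the final tile has index $0$. We can therefore define $g(i,j)$ as the tile of index $i$ in block $i+j$. Then $g(0,0)=o$.

Let $q$ be the position of index $i$ in block $i+j+1$. The position just before $q$ on its tiled chain lies in block $i+j$ and has index $i$. The position $q-1$ has index $i+1$. The conditions on tiled chains now give $(g(i,j),g(i,j+1))\in V$ and $(g(i,j),g(i+1,j))\in H$. ∎

## 6 Algorithms and complexity

It remains to solve the abstract game. We show that its winning condition is ω-regular for all the formalisms of Section 3.1, and then prove matching lower bounds.

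The input specifies whether $\Psi$ is a deadline or a separation objective. For MSO and TBAs, the algorithms are correct whenever $\Psi$ is of that kind in the sense of Definition 1, even if its description does not meet the syntactic conditions of Section 3.1.

### 6.1 Algorithms

**Logic and automata.** On canonical runs, every distance is governed by the finite-state updates of Section 3.3. This removes real time from the specification.

**Lemma 12.** *Given an MSO sentence or a TBA, one can construct a nondeterministic Büchi automaton that accepts a trace if and only if the words of its canonical runs satisfy the sentence or have an accepting run in the TBA. For a TBA with $s$ locations and clock set $X$, its number of states is at most $s$ times the number of regions over $C\cup X$.*

*Proof.* For MSO, view the trace as a word with an additional position $0$ that carries the initial region. Let $i\le j$. By Lemma 3(1), the truth of a distance atom on $(i,j)$ in a canonical run is determined by $R_j$ and $\kappa(i,j)$.

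The rank $\kappa(i,j)$ is the state reached on $\xi_{i+1}\cdots\xi_j$ by the deterministic finite automaton with initial state $1$ and transition maps $\mathrm{up}_\xi$. Each distance atom can therefore be replaced by an untimed MSO formula over the trace. Büchi's theorem (see [26]) turns the resulting sentence into an automaton.

For a TBA, a state consists of a location of the TBA and a region $S$ over $C\cup X$. On reading $(R,R',e,f)$, the automaton moves to the first or last time successor of $S$ that restricts to $R'$, as $f$ prescribes. It then picks an edge of the TBA that is labeled $e$ and whose guard holds there. It applies the resets of this edge and those of $e$. Accepting states are inherited from the TBA.

In any run of the TBA on the word of a canonical run, each clock of $X$ holds the age of some position. Each delay is thus early or late for all these clocks. By Lemma 4 and induction, the constructed automaton computes exactly the region of the joint valuation. Its runs therefore correspond to those of the TBA. ∎

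Let $M$ be the language given by Lemma 12, and let $m$ be the number of states of its automaton. Let $\mathit{Div}$ be the set of traces with infinitely many ticks, and $\mathit{Fin}$ the set of traces that use $E_1$ finitely often.

If the specification describes the desired behaviors, the winning traces are
$$(\mathit{Div}\cap M)\cup(\mathit{Fin}\setminus\mathit{Div}).$$
If it describes the undesired behaviors, the losing traces are
$$(\mathit{Div}\cap M)\cup\overline{\mathit{Div}\cup\mathit{Fin}}.$$
Both sets are recognized, among traces, by Büchi automata with $O(m)$ states.

Determinization [23] gives a parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities, which we complement in the second case. Its product with $\overline{\mathcal G}$ is a finite parity game. A parity game with $n$ vertices and $p$ priorities can be solved in time $n^{O(p)}$, with a positional winning strategy [27].

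By Theorem 10, this decides realizability. By Lemma 9, it also yields a controller. The running time is doubly exponential for every TBA with at most exponentially many locations and polynomially many clocks.

**Temporal logic.** Deadline formulas have automata of this size. The construction is the classical one for one-sided intervals [2], and we include it for our semantics.

**Lemma 13.** *Every deadline formula $\varphi$ has an equivalent TBA with exponentially many locations, linearly many clocks and the same constants. It can be built in exponential time.*

*Proof.* At each position $j\ge1$, the automaton guesses a set $S_j$ of subformulas, with $\varphi\in S_1$. The literals in $S_j$ must be true at $j$. Each conjunction in $S_j$ must have both operands in $S_j$, and each disjunction at least one.

Each temporal subformula $\psi$ has a clock $x_\psi$ and a bit that says whether it is *pending*. Initially, nothing is pending. At position $j$, the automaton first processes the pending formulas.

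- Let $\psi=\varphi_1\,\mathsf U_I\,\varphi_2$ be pending. If $\varphi_2\in S_j$, it requires $x_\psi\in I$ and clears the bit. Otherwise, it requires $\varphi_1\in S_j$.
- Let $\psi=\varphi_1\,\mathsf R_I\,\varphi_2$ be pending. It requires $\varphi_2\in S_j$ or $x_\psi\notin I$. It clears the bit if $\varphi_1\in S_j$.

Then each temporal $\psi\in S_j$ that is not pending becomes pending, and $x_\psi$ is reset. Acceptance requires each until formula to be infinitely often not pending after the first phase. A counter turns this into a Büchi condition.

In an accepting run, every $\psi\in S_i$ holds at $i$, by induction on $\psi$. Indeed, a temporal $\psi\in S_i$ is pending after position $i$, and until it is cleared, $x_\psi$ is at least the age of $i$. For an until formula, $I$ is downward closed, so the position that clears it is a witness for $i$. For a release formula, $I$ is upward closed, so $\varphi_2$ is enforced wherever position $i$ requires it.

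Conversely, suppose that $\varphi$ holds, and let $S_j$ be the set of subformulas true at $j$. The clock of a pending formula then measures the age of a position at which that formula holds. For an until formula, the first later position that satisfies $\varphi_2$ is a witness. For a release formula, the requirement is its semantics. So the run exists and is accepting. ∎

For a separation formula, we apply Lemma 13 to its negation and treat the result as a description of the undesired behaviors.

The same bound extends to logics with several freeze variables. Krishna et al. [17] translate $\mathrm{TPTL}^{0,\infty}$ into timed automata with exponentially many locations and polynomially many clocks. Realizability is therefore in 2EXPTIME for the formulas of this logic that define one-sided objectives.

### 6.2 Lower bounds

The lower bounds come from untimed problems. For automata, we use clocks to store the bits of an LTL tableau.

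**Lemma 14.** *Realizability is 2EXPTIME-hard for deadline formulas and for separation formulas. It is also 2EXPTIME-hard for TBAs with only upper-bound guards and for TBAs with only lower-bound guards, whether they describe the desired or the undesired behaviors. For MSO it is non-elementary.*

*Proof.* Finite turn-based games with LTL objectives are 2EXPTIME-hard [24]. We make such a game timed by forcing one time unit between consecutive moves. All runs then diverge. Since LTL formulas are both deadline and separation formulas, the first claim follows.

If $\mathcal P_2$ chooses every letter, realizability of an untimed MSO sentence is its validity, which is non-elementary [22].

For automata, let $\varphi$ be an LTL formula. By the tableau construction [25], a word satisfies $\varphi$ if and only if its positions can be labeled with vectors of linearly many bits that meet two conditions. The first is a conjunction of polynomially many local constraints, each involving the current letter and a bounded number of bits at the current and previous positions. The second is a generalized Büchi condition with linearly many sets, each specified by a bounded number of bits.

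Let the $n$th move of the finite game take place at time $n+1$. Follow it by a fixed, polynomially long sequence of dummy edges with zero delay. During these edges, the TBA guesses the bits one by one and then checks the constraints one by one.

It stores the bits in two banks of clocks, used alternately. In each bank, a bit $b$ has two clocks $x_{b,0}$ and $x_{b,1}$. The value $v$ is written by resetting $x_{b,v}$. When the checks are made, a clock has value at most $1$ if it was reset in the latest use of its bank, and at least $2$ otherwise. The previous bank is not read after the first move.

Thus "$b=v$" can be tested by $x_{b,v}\le1$, and equally by $x_{b,1-v}>1$. The locations store only the current letter, the current bank, the progress through the dummy edges, and a counter for the Büchi condition.

This gives a TBA of polynomial size, with guards of either chosen kind, that accepts the word of a run exactly when the underlying play satisfies $\varphi$. Applying the construction to $\neg\varphi$ covers undesired behaviors. ∎

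### 6.3 Wrap-up

Theorem 10 and Lemmas 9 and 12–14 together give our main result.

**Theorem 15.** *The realizability problem for timed games with one-sided objectives is:*

1. *decidable and non-elementary for MSO sentences;*
2. *2EXPTIME-complete for TBAs that describe the desired or the undesired behaviors;*
3. *2EXPTIME-complete for deadline formulas and for separation formulas of MTL.*

*In each case, if $\mathcal P_1$ has a winning strategy, then one can construct a winning controller with at most $2K(|C|+1)+2$ additional clocks.*

For one-sided objectives, the existence of a winning strategy thus coincides with the existence of a timed-automaton controller. For unrestricted specifications these are different problems, and both are undecidable [7, 18]. Proposition 2 shows that the controller may be unable to track the objective it enforces. It succeeds nonetheless, because its moves keep the actual distances at least as favorable as the canonical ones, which finite memory can follow.
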